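\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt,topsep=3pt}

\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\comp}{\mathsf c}

\title{Tidy localizations from a single square}
\author{Claude}
\date{Autonomous unpublished manuscript}

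\begin{document}
\maketitle

\begin{abstract}
Anel, Biedermann, Finster and Joyal proved that a tidy map in a confined symmetric monoidal $\infty$-category generates a left exact symmetric monoidal localization, computed by a sequential colimit. We give a short proof of their full theorem that needs no theory of enriched functors. It rests on a finite form of tidiness: one explicit square, made of tensor powers of the map, factors through an isomorphism. This condition turns out to characterize tidy maps.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the localization theorem on which Anel, Biedermann, Finster and Joyal \cite{ABFJ} base their common treatment of the Goodwillie and Weiss towers. Our argument has two steps:
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item compactness turns tidiness into a property of one square, and
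\item mapping that square into other objects shows that the proposed reflector takes local values.
\end{itemize}
The rest is a routine argument about reflective subcategories. Throughout, ``category'' means $\infty$-category.

\subsection{The localization theorem}\label{sec:statement}

We use the terminology of \cite{ABFJ}. Let $(\V,\otimes,\one)$ be a presentable symmetric monoidal category whose tensor product preserves colimits in each variable. Write $[-,-]$ for its internal hom and $\comp(\V)$ for its full subcategory of compact objects. One calls $\V$ \emph{confined} when $\V=\Ind(\comp(\V))$ and $\comp(\V)$ contains $\one$ and is stable under $\otimes$. A functor is \emph{confined} when it preserves colimits and compact objects.

Given $z:Z\to\one$, put $T=[Z,-]$ and $t=[z,-]:\Id\to T$, and form the objectwise colimit
\[
P=\colim\bigl(\Id\xrightarrow{t}T\xrightarrow{tT}T^2\xrightarrow{tT^2}T^3\to\cdots\bigr),
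\qquad p:\Id\to P .
\]
An object $X$ is \emph{$T$-closed} if $t_X$ is invertible, and \emph{$P$-closed} if $p_X$ is invertible. The $P$-closed objects span a full subcategory $\V^P$. The map $z$ is \emph{tidy} when $Z$ is compact and $Pz$ is invertible.

\begin{thmA}[\cite{ABFJ}]
For a tidy map in a confined category $\V$, the functor $P$ is a left exact reflector onto $\V^P$. The product $P(X\otimes Y)$ makes $\V^P$ a confined symmetric monoidal category, and $P:\V\to\V^P$ is symmetric monoidal and confined.
\end{thmA}

We prove the detailed five-part version given in \cite[Section 4.2]{ABFJ}, including its enriched assertions, as Theorem~\ref{thm:main}. The identification of the Weiss tower as a completion tower is a separate result of that paper and is not treated here.

\subsection{The method and its sources}

Write $Z^n$ and $z^n:Z^n\to\one$ for the tensor powers of $Z$ and $z$. Consider the square
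\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
Z\otimes Z^n \ar[r,"Z\otimes z^n"] \ar[d,"z\otimes Z^n"'] & Z \ar[d,"z"]\\
Z^n \ar[r,"z^n"'] & \one
\end{tikzcd}
\end{equation}
as a morphism $\nu_n:z\otimes Z^n\to z$ between its vertical arrows. We show that tidiness forces some $\nu_n$ to factor through an invertible arrow. Applying $[-,Y]$ then gives the same kind of factorization for $t_Y\to t_{T^nY}$, for every $Y$. Consequently $t_{PX}$ is a colimit of isomorphisms.

The idea of extracting factorizations from the invertibility of $Pz$ is due to Weiss \cite{Weiss}. In \cite{ABFJ} it is carried out with the $\V$-enrichment of $P$. This requires Heine's results on limits and colimits of enriched functors, the enriched ``Weiss trick'', a Whitehead-type lemma for sequential colimits, and shift isomorphisms $PT^n\cong P$. Our contribution is to apply compactness to the arrow $z$ itself, before any other object appears. The functoriality of the internal hom then does the work of the enrichment, and none of those four tools is needed. The concluding verifications on monoidal structure and compact objects are standard and run parallel to those in \cite{ABFJ}.

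Our argument has several other precedents. Inserting good objects between the terms of a sequence is how Goodwillie proves that his approximations are excisive \cite[Lemma 1.9]{Goodwillie}; see also Rezk \cite{Rezk}. For ordinary categories, the model for such iterations is Kelly's theory of well-pointed endofunctors \cite{Kelly}. In a stable category, the condition on $\nu_n$ says that $z$ is $\otimes$-nilpotent on its cone, a notion studied by Balmer \cite{Balmer}. A related stable construction is the sequential colimit that kills an algebra object \cite[Proposition 4.6.2]{RC}.

\section{Categorical preliminaries}

From now on $\V$ is confined and $z:Z\to\one$ is a map with $Z$ compact.

\subsection{Standard facts}

The internal hom comes with isomorphisms
\begin{equation}\label{eq:swap}
[A,[B,X]]\cong[A\otimes B,X]\cong[B,[A,X]],
\end{equation}
natural in $A$, $B$ and $X$. A functor out of the poset $\mathbb N$ amounts to a string of composable maps, and passing to a subsequence does not change its colimit. We also use three general results.
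\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} Filtered colimits commute with finite limits in spaces \cite[Proposition 5.3.3.3]{HTT}. The same then holds in $\V$, as one sees by mapping in from compact objects.
\item\label{F2} Let $L:\mathcal C\to\mathcal C'$ reflect a symmetric monoidal category onto a full subcategory. Suppose that $L$ inverts $f\otimes A$ for every object $A$ whenever it inverts $f$. Then $\mathcal C'$ has a symmetric monoidal structure, with product $L(X\otimes Y)$ and unit $L\one$, for which $L$ is symmetric monoidal \cite[Example 2.2.1.7, Proposition 2.2.1.9]{HA}.
\item\label{F3} Let $\mathcal E$ have filtered colimits, and let $\mathcal D$ be a small full subcategory of compact objects that generates $\mathcal E$ under filtered colimits. Then $\Ind(\mathcal D)\simeq\mathcal E$ \cite[Proposition 5.3.5.11]{HTT}. In particular, $\mathcal D$ is dense in $\mathcal E$.
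\end{enumerate}

\subsection{Null morphisms of arrows}

Let $\V^\to$ be the category of functors $[1]\to\V$. We call its objects \emph{arrows}. Its colimits are computed objectwise.

\begin{definition}
A morphism of $\V^\to$ is \emph{null} if it factors in $\V^\to$ through an invertible arrow.
\end{definition}

A composite with a null factor is null. Any functor $\V\to\V$ or $\V^{\mathrm{op}}\to\V$ carries null morphisms to null morphisms.

\begin{lemma}\label{lem:null}
Let $g_0\to g_1\to\cdots$ be a sequence in $\V^\to$ with colimit $g$.
\begin{enumerate}
\item If every $g_k\to g_{k+1}$ is null, then $g$ is invertible.
\item If $g$ is invertible and $g_0$ has compact source and target, then $g_0\to g_n$ is null for some $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose factorizations $g_k\to h_k\to g_{k+1}$ with $h_k$ invertible. The sequence $g_0\to h_0\to g_1\to h_1\to\cdots$ has the same colimit as its even and odd subsequences. Hence $g\cong\colim_k h_k$ is invertible.

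(ii) For arrows $f:A\to B$ and $h:X\to Y$ we have
\[
\map(f,h)=\map(A,X)\times_{\map(A,Y)}\map(B,Y).
\]
Take $f=g_0$. By this formula and \ref{F1}, both $g_0$ and $\id_B$ are compact in $\V^\to$. The formula also shows that restriction along the canonical morphism $g_0\to\id_B$ gives an equivalence $\map(\id_B,g)\to\map(g_0,g)$: since $g$ is invertible, both sides are the space of maps from $B$ to the target of $g$. Therefore
\[
\colim_k\pi_0\map(\id_B,g_k)\longrightarrow\colim_k\pi_0\map(g_0,g_k)
\]
is a bijection. The class of the identity of $g_0$ lies in its image, which means that $g_0\to g_n$ factors through $\id_B$ for all large $n$.
\end{proof}

\subsection{Exactness of the colimit}

Set $Z^0=\one$ and $Z^{k+1}=Z\otimes Z^k$. The maps $z\otimes Z^k:Z^{k+1}\to Z^k$ form a tower of compact objects, with composites $z^n:Z^n\to\one$. By \eqref{eq:swap}, the sequence defining $P$ is the image of this tower under $A\mapsto[A,-]$. Thus $T^k=[Z^k,-]$, and the composite $\Id\to T^n$ is $[z^n,-]$. Evaluating the latter at $T^kX$ gives the transition map
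\begin{equation}\label{eq:transition}
[z^n,T^kX]:T^kX\to T^{k+n}X .
\end{equation}

\begin{lemma}\label{lem:exact}
Let $K$ be a compact object of $\V$.
\begin{enumerate}
\item The functor $[K,-]$ preserves filtered colimits.
\item The endofunctor $P$ preserves filtered colimits and finite limits.
\item There is an isomorphism $P[K,X]\cong[K,PX]$, natural in the compact object $K$ and in $X$, that carries $p_{[K,X]}$ to $[K,p_X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For compact $C$, the functor $\map(C,[K,-])=\map(C\otimes K,-)$ preserves filtered colimits. Compact objects detect isomorphisms, so (i) follows. Each $T^k$ thus preserves filtered colimits as well as limits, and \ref{F1} gives (ii). Finally, \eqref{eq:swap} and (i) give
\[
\colim_k\,[Z^k,[K,X]]\cong\colim_k\,[K,[Z^k,X]]\cong[K,\colim_k\,[Z^k,X]] ,
\]
compatibly with the maps from the term $k=0$. This is (iii).
\end{proof}

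\section{The localization defined by a tidy map}

\subsection{The null square}

Recall the morphism $\nu_n:z\otimes Z^n\to z$ from \eqref{eq:square}. The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:tidy-null}
If $z$ is tidy, then $\nu_n$ is null for some $n\geq1$.
\end{lemma}

\begin{proof}
The sequence of arrows $z\to Tz\to T^2z\to\cdots$ has the invertible colimit $Pz$. By Lemma~\ref{lem:null}(ii), the morphism $[z^n,z]:z\to[Z^n,z]$ is null for some $n\geq1$. Its transpose under the adjunction $(-\otimes Z^n)\dashv[Z^n,-]$ on $\V^\to$ is $\nu_n$. To transpose is to apply $-\otimes Z^n$ and compose with the counit, so $\nu_n$ is null too.
\end{proof}

\begin{lemma}\label{lem:null-closed}
If $\nu_n$ is null for some $n\geq1$, then $PX$ is $T$-closed for every $X$.
\end{lemma}

\begin{proof}
For any $Y$, the functor $[-,Y]$ takes $\nu_n$ to a null morphism
\[
[z,Y]\longrightarrow[z\otimes Z^n,Y]\cong[z,T^nY].
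\]
By the naturality of \eqref{eq:swap}, this morphism is $[z,-]$ applied to $[z^n,Y]:Y\to T^nY$. Taking $Y=T^{jn}X$ and using \eqref{eq:transition}, we find that every step of the sequence
\[
[z,X]\to[z,T^nX]\to[z,T^{2n}X]\to\cdots
\]
is null. Its colimit is $[z,PX]=t_{PX}$ by Lemma~\ref{lem:exact}(i), and is invertible by Lemma~\ref{lem:null}(i).
\end{proof}

\subsection{The reflector}

\begin{proposition}\label{prop:reflector}
Suppose that $PX$ is $T$-closed for every $X$. Then the $T$-closed and $P$-closed objects coincide, and $p_X:X\to PX$ is a reflection of $X$ into $\V^P$.
\end{proposition}

\begin{proof}
If $X$ is $T$-closed, then inductively each $T^kX$ is isomorphic to $X$, hence $T$-closed. So all the maps $t_{T^kX}$ are invertible, and so is their transfinite composite $p_X$. Conversely, a $P$-closed object $X\cong PX$ is $T$-closed by hypothesis. In particular, every $PX$ lies in $\V^P$.

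Lemma~\ref{lem:exact}(iii) identifies the arrow $P(t_Y)=P[z,Y]$ with $[z,PY]=t_{PY}$, so $P$ inverts every $t_Y$. Since $P$ preserves sequential colimits, it also inverts $p_X$.

We finish with the usual recognition argument for localizations (compare \cite[Proposition 5.2.7.4]{HTT}). For $W$ in $\V^P$, consider
\[
\map(PX,W)\xrightarrow{p_X^*}\map(X,W)\xrightarrow{P}\map(PX,PW)\xrightarrow{p_X^*}\map(X,PW).
\]
The last two maps compose to $(p_W)_*$, an equivalence. The first two compose to $(Pp_X)^*\circ P$. This is also an equivalence, because $Pp_X$ is invertible and $P$ is isomorphic to the identity on $\V^P$. By two-out-of-six, the first map is an equivalence.
\end{proof}

\begin{theorem}\label{thm:main}
Let $z:Z\to\one$ be a tidy map in a confined symmetric monoidal category $\V$.
\begin{enumerate}
\item The $T$-closed objects are exactly the $P$-closed objects.
\item If $W$ lies in $\V^P$, then so does $[A,W]$, for any $A$ in $\V$.
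\item The map $p_X$ is a $\V$-reflection: $PX$ lies in $\V^P$, and $[p_X,W]$ is invertible for all $W$ in $\V^P$. The reflector $P:\V\to\V^P$ is $\V$-left exact: it preserves finite limits, and for compact $K$ the unique map $\gamma:P[K,X]\to[K,PX]$ with $\gamma\circ p_{[K,X]}\simeq[K,p_X]$ is invertible.
\item The product $X\otimes_PY=P(X\otimes Y)$ and the unit $P\one$ make $\V^P$ a closed symmetric monoidal category, and $P:\V\to\V^P$ a symmetric monoidal functor.
\item Both $\V^P$ and $P:\V\to\V^P$ are confined. The full subcategory $P(\comp(\V))$ is dense in $\V^P$, and each compact object of $\V^P$ is a retract of one of its objects.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:tidy-null} and~\ref{lem:null-closed}, Proposition~\ref{prop:reflector} applies. It gives (i) and shows that $P$ reflects $\V$ onto $\V^P$.

\smallskip\noindent
(ii) By \eqref{eq:swap}, the arrow $t_{[A,W]}=[z,[A,W]]$ is isomorphic to the invertible arrow $[A,t_W]$.

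\smallskip\noindent
(iii) and (iv) Let $f$ be a map inverted by $P$, let $A$ be any object, and let $W$ lie in $\V^P$. We have
\[
\map(A,[f,W])\cong\map(f\otimes A,W)\cong\map(f,[A,W]),
\]
and the last map is an equivalence by (ii). Letting $A$ vary shows that $[f,W]$ is invertible. This applies to $f=p_X$, so $p_X$ is a $\V$-reflection. Limits in $\V^P$ are computed in $\V$, so $\V$-left exactness is Lemma~\ref{lem:exact}(ii) and (iii).

Letting $W$ vary instead shows that $P$ inverts $f\otimes A$. Hence \ref{F2} provides the symmetric monoidal structures on $\V^P$ and on $P$. The category $\V^P$ is closed, since $\map(X\otimes_PY,W)\cong\map(X,[Y,W])$ and $[Y,W]$ lies in $\V^P$.

\smallskip\noindent
(v) As a reflective subcategory, $\V^P$ is cocomplete, and $P:\V\to\V^P$ preserves colimits. By (i) and Lemma~\ref{lem:exact}(i), $\V^P$ is stable under filtered colimits in $\V$. So for $K$ compact, the functor $\map(PK,-)\cong\map(K,-)$ preserves filtered colimits on $\V^P$. This shows that $P$ is confined.

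Write an object $W$ of $\V^P$ as a filtered colimit in $\V$ of compact objects $K_i$. Then $W\cong\colim_iPK_i$. By \ref{F3}, $\V^P\simeq\Ind(P(\comp(\V)))$, so $\V^P$ is compactly generated and $P(\comp(\V))$ is dense. If $W$ is compact in $\V^P$, its identity factors through some $PK_i$, of which it is then a retract. Finally, $P\one$ is compact, and a product of two compact objects of $\V^P$ is a retract of some compact object $PK\otimes_PPK'\cong P(K\otimes K')$. Thus $\V^P$ is confined.
\end{proof}

\begin{remark}
In \cite{ABFJ}, preservation of compact cotensors is phrased with the coassembly map $P[K,X]\to[K,PX]$ of a $\V$-enrichment of $P$ for which $p$ is $\V$-natural. For any such enrichment, $\V$-naturality of $p$ implies that the coassembly map composed with $p_{[K,X]}$ is $[K,p_X]$. It is therefore the map $\gamma$ of (iii), and the two formulations agree.
\end{remark}

\subsection{A finite criterion for tidiness}

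We end with two by-products, which are not needed for Theorem~A.

\begin{corollary}\label{cor:criterion}
For a map $z:Z\to\one$ with $Z$ compact, the following are equivalent:
\begin{enumerate}
\item $z$ is tidy;
\item $\nu_n$ is null for some $n\geq1$;
\item $PX$ is $T$-closed for every $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:tidy-null} and~\ref{lem:null-closed} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Under (iii), Proposition~\ref{prop:reflector} makes $P$ the reflector onto the $T$-closed objects. For each such object $W$, the map $\map(z,W)\cong\map(\one,t_W)$ is an equivalence. Hence $Pz$ is invertible.
\end{proof}

Condition (ii) involves neither internal homs nor colimits. This gives a direct proof of the transport theorem of \cite[Section 8.3]{ABFJ}, where the functor is assumed to be confined.

\begin{corollary}
Let $\phi:\V\to\mathcal E$ be any symmetric monoidal functor between confined categories. If $z:Z\to\one$ is tidy and $\phi(Z)$ is compact, then $\phi(z)$ is tidy.
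\end{corollary}

\begin{proof}
The functor $\phi$ takes the square $\nu_n$ of $z$ to that of $\phi(z)$, and it preserves null morphisms. Apply Corollary~\ref{cor:criterion}.
\end{proof}

\begin{thebibliography}{ABFJ}

\bibitem[ABFJ]{ABFJ}
M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Left exact monoidal localizations from tidy maps}, arXiv:2606.04263 (2026).

\bibitem[Bal]{Balmer}
P.~Balmer, \emph{On the surjectivity of the map of spectra associated to a tensor-triangulated functor}, arXiv:1706.03291 (2017).

\bibitem[Goo]{Goodwillie}
T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[Kel]{Kelly}
G.~M.~Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980), 1--83.

\bibitem[HTT]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

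\bibitem[HA]{HA}
J.~Lurie, \emph{Higher Algebra}, September 2017 version.

\bibitem[Rez]{Rezk}
C.~Rezk, \emph{A streamlined proof of Goodwillie's $n$-excisive approximation}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:0812.1324.

\bibitem[RC]{RC}
J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012 (2026).

\bibitem[Wei]{Weiss}
M.~Weiss, \emph{Erratum to ``Orthogonal calculus''}, Trans. Amer. Math. Soc. \textbf{350} (1998), 851--855.

\end{thebibliography}

\end{document}
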